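\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Linf}{L^{\infty}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A duality proof of uniqueness for the Vlasov--Poisson system with bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Loeper's theorem that a measure solution of the
Vlasov--Poisson system with bounded macroscopic density is determined by its
initial datum. Two solutions are tested against one function, transported by a
smooth flow, and the linear Gronwall lemma concludes. The proof uses no optimal
transportation, no Lagrangian representation of weak solutions and no Osgood
lemma.
\end{abstract}

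\section{Introduction}

The Vlasov--Poisson system for a distribution $f(t,x,\xi)\ge 0$ of particles with
position $x\in\R^3$ and velocity $\xi\in\R^3$ reads
\begin{equation}\label{vp}
\partial_t f+\xi\cdot\nabla_x f+E\cdot\nabla_\xi f=0,\qquad
E=K*\rho,\qquad K(x)=\frac{\epsilon\,x}{4\pi|x|^3}.
\end{equation}
Here $\rho(t)$ is the marginal of $f(t)$ in the variable $x$, and $E=\nabla\Psi$,
where $\Psi$ is the Newtonian potential solving $\Delta\Psi=\epsilon\rho$. The
constant $\epsilon$ is positive for electric charges and negative for
gravitating masses.

Let $\mathcal M^+(\R^6)$ be the set of finite nonnegative measures, with the
weak-$*$ topology of the dual of $C_0(\R^6)$. We write
$\pair{\mu}{\phi}=\int\phi\,d\mu$. A \emph{weak solution} of (\ref{vp}) on
$[0,T[$ with initial datum $f^0$ is a continuous map
$f:[0,T[\,\to\mathcal M^+(\R^6)$ such that $f(0)=f^0$ and, for all
$\varphi\in C_c^\infty([0,T[\times\R^6)$,
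\begin{equation}\label{weak}
\int_0^T\pair{f(s)}{L\varphi(s)}\,ds=-\pair{f^0}{\varphi(0)},\qquad
L=\partial_s+\xi\cdot\nabla_x+E\cdot\nabla_\xi .
\end{equation}
For the solutions considered below, $E(s,\cdot)$ is bounded and continuous, so
that (\ref{weak}) makes sense. We prove the following theorem.

\begin{theo}[Loeper \cite{Loeper}]\label{main}
Let $f^0\in\mathcal M^+(\R^6)$ and $T>0$. Two weak solutions of (\ref{vp}) on
$[0,T[$ with initial datum $f^0$ coincide if both satisfy
\begin{equation}\label{bound}
\sup_{t\in[0,T[}\|\rho(t)\|_{\Linf(\R^3)}<+\infty .
\end{equation}
\end{theo}

\textsc{Remark.} Neither moments nor finite energy are assumed, and $f$ may be a
singular measure. In particular, monokinetic solutions with bounded density are
covered.

\bigskip

Uniqueness under stronger hypotheses is due to Lions and Perthame \cite{LP} and
to Robert \cite{Robert}. Loeper's proof represents each solution by the flow of
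its log-Lipschitz field, using the superposition principle \cite{AGS}. It then
compares the two flows through an $H^{-1}$ estimate along Wasserstein geodesics.
Miot \cite{Miot}, following the argument of \cite{MP} for the Euler equations,
replaced optimal transportation by a direct estimate on the kernel, and also
allowed some unbounded densities. Hers is the simplest earlier proof that we
know, and it is the basis of the later criteria in \cite{HM,CISS,HWX}.

That proof still needs a theorem asserting that weak solutions are transported
by their non-Lipschitz characteristics. Miot takes it from DiPerna--Lions theory
\cite{DL}, for $f\in L^1\cap\Linf$. For measures one invokes the superposition
principle, or a linear uniqueness theorem such as those of \cite{BC,AB}. The two
flows are then compared by means of a H\"older estimate, Jensen's inequality and
a nonlinear differential inequality, and the argument is iterated over short
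time intervals.

The proof below has none of these steps, because the characteristics of $f$ are
never introduced. We cut off $K$ at distance $\delta$ from the origin. This
changes the field by $O(\delta)$ and makes it Lipschitz, with a constant
$\lambda^2$ of order $\log(1/\delta)$. Newton's equations are of second order,
so the error is amplified only by a factor $e^{2\lambda t}$, and
$\delta e^{2\lambda t}\to0$ for every $t$. Besides basic measure theory, we use
only the uniform boundedness principle, the Cauchy--Lipschitz theorem and the
linear Gronwall lemma.

Each ingredient has a precedent. Testing against a solution of the backward
equation is Holmgren's classical method, and for a Lipschitz kernel our estimate
is a dual form of those of Braun and Hepp \cite{BH} and Dobrushin \cite{Dob}.
Exchanging two integrals so that the bounded density absorbs the singularity of
$K$ is the device of \cite{MP,Miot}; see also \cite[Section 2]{LS}. The weight
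$\sqrt{\log(1/\delta)}$ between positions and velocities was used with a cut-off
kernel by Lazarovici and Pickl \cite{LaPi}, and in stability estimates by
Iacobelli \cite{Iac}. Keeping a free parameter until the last line goes back to
Yudovich \cite{Yud}. Our contribution is to combine these ideas at the level of
the weak formulation, where they give Theorem \ref{main} with no linear theory
for rough fields.

\section{Preliminary results on the kernel and on test functions}

By the uniform boundedness principle, the mass of a weak solution is bounded on
compact subintervals of $[0,T[$. It suffices to prove the theorem on every
shorter interval, so we assume from now on that our solutions satisfy
\begin{equation}\label{M}
\|\rho(t)\|_{L^1}+\|\rho(t)\|_{\Linf}\le M\qquad\text{for all }t\in[0,T[.
\end{equation}

Fix a smooth function $\theta:\R^3\to[0,1]$, equal to $0$ for $|x|\le1/2$ and to
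$1$ for $|x|\ge1$. For $0<\delta<1/e$ let $K_\delta(x)=\theta(x/\delta)K(x)$.
This kernel is smooth, and bounded together with its derivatives. When $g$ is a
vector field, $K*g$ stands for the scalar $\int K(\cdot-y)\cdot g(y)\,dy$, and
likewise for $K_\delta*g$.

\begin{lemma}\label{kernel}
There is $C\ge1$, independent of $\delta$, such that every scalar or vector
function $g$ with $\|g\|_{L^1}+\|g\|_{\Linf}\le M$ satisfies, everywhere on
$\R^3$,
\[
|K|*|g|\le C,\qquad |K*g-K_\delta*g|\le C\delta,\qquad
|\nabla K_\delta*g|\le C\log(1/\delta).
\]
\end{lemma}

\textsc{Proof.} With $c$ independent of $\delta$, we have
\[
|K|\le c|x|^{-2},\qquad
|K-K_\delta|\le c|x|^{-2}\mathbf 1_{|x|\le\delta},\qquad
|\nabla K_\delta|\le c|x|^{-3}\mathbf 1_{|x|\ge\delta/2}.
\]
Use $\|g\|_{\Linf}$ where the argument of the kernel lies in the unit ball, and
$\|g\|_{L^1}$ elsewhere. The three quantities are then at most $cM$ times
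$4\pi+1$, $4\pi\delta$ and $4\pi\log(2/\delta)+1$, respectively. \hfill$\Box$

\bigskip

The second lemma is the usual enlargement of the class of test functions.

\begin{lemma}\label{test}
Let $f$ be a weak solution satisfying (\ref{M}), and let $t<T$. If
$\varphi\in C^1([0,t]\times\R^6)$, and $\varphi$ and $L\varphi$ are bounded,
then
\begin{equation}\label{weak2}
\pair{f(t)}{\varphi(t)}=\pair{f^0}{\varphi(0)}
+\int_0^t\pair{f(s)}{L\varphi(s)}\,ds .
\end{equation}
Moreover, $t\mapsto\pair{f(t)}{\phi}$ is continuous for every bounded continuous
function $\phi$.
\end{lemma}

\textsc{Proof.} The field $E$ is bounded by Lemma \ref{kernel}, so (\ref{weak})
extends by density to $C^1_c$ test functions. If $\varphi$ has compact support,
we multiply it by smooth cut-offs in time increasing to $\mathbf 1_{[0,t[}$, and
(\ref{weak2}) follows from the weak-$*$ continuity of $f$.

In general, take $\chi\in C_c^\infty(\R^6)$ equal to $1$ near the origin, and
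set $\chi_R(x,\xi)=\chi(x/R,\xi/R)$. Since $|\xi|/R$ is bounded on the support
of $\chi_R$, the functions $L\chi_R$ are bounded uniformly in $R\ge1$, and they
tend to $0$ pointwise as $R\to\infty$. Apply (\ref{weak2}) to $\chi_R\varphi$.
As $L(\chi_R\varphi)=\chi_RL\varphi+\varphi L\chi_R$, dominated convergence
gives (\ref{weak2}) for $\varphi$.

The choice $\varphi=1$ shows that the mass is constant. For nonnegative measures
of equal mass, weak-$*$ convergence implies convergence against all bounded
continuous functions, which is the last assertion. \hfill$\Box$

\section{Proof of Theorem \ref{main}}

Let $f_1,f_2$ be two weak solutions with initial datum $f^0$, with densities
$\rho_1,\rho_2$ satisfying (\ref{M}) and with fields $E_1,E_2$. We shall
estimate the bounded measurable function
\[
D(t)=\int_{\R^3}|E_1(t,x)-E_2(t,x)|\,\rho_2(t,x)\,dx .
\]
The parameter $\delta$ stays fixed until the last line. With $C$ from Lemma
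\ref{kernel}, put
\[
a=2MC\delta,\qquad \lambda=\sqrt{C\log(1/\delta)}\ge1 .
\]
We call a function $\phi\in C^1(\R^6)$ \emph{admissible} if it is bounded and
\[
|\nabla_x\phi|\le\lambda^2,\qquad|\nabla_\xi\phi|\le\lambda .
\]

\subsection{Estimate of the fields by a test function}

\begin{prop}\label{field}
For each $t<T$ there is an admissible $\phi$ such that
\[
D(t)\le a+|\pair{f_1(t)-f_2(t)}{\phi}| .
\]
\end{prop}

\textsc{Proof.} At time $t$, let $g=\rho_2\,(E_1-E_2)/|E_1-E_2|$, with $g=0$
where $E_1=E_2$. Since $|g|\le\rho_2$, Lemma \ref{kernel} applies to $g$. By
Fubini's theorem and the oddness of $K$,
\[
D(t)=\int_{\R^3} g\cdot\big(K*(\rho_1-\rho_2)\big)\,dx
=-\int_{\R^3}(K*g)\,(\rho_1-\rho_2)\,dx .
\]
Replacing $K*g$ by $K_\delta*g$ changes the last integral by at most
$2MC\delta=a$. The function $\phi(x,\xi)=(K_\delta*g)(x)$ is admissible, again
by Lemma \ref{kernel}. \hfill$\Box$

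\subsection{Dual formulation of the Vlasov--Poisson system}

\begin{prop}\label{dual}
For each $t<T$ and each admissible $\phi$,
\[
|\pair{f_1(t)-f_2(t)}{\phi}|\le
\lambda\int_0^t e^{\lambda(t-s)}\big(D(s)+a\big)\,ds .
\]
\end{prop}

\textsc{Proof.} Let $F=K_\delta*\rho_1$. By Lemma \ref{kernel}, $F$ is bounded,
$|E_1-F|\le C\delta$ and $|\nabla F|\le\lambda^2$. Both $F$ and $\nabla F$ are
continuous in time by Lemma \ref{test}, and Lipschitz in $x$ uniformly in time,
so they are jointly continuous. By the Cauchy--Lipschitz theorem, the system
\[
\dot X(\tau)=V(\tau),\qquad \dot V(\tau)=F(\tau,X(\tau)),\qquad
(X,V)(s)=(x,\xi)
\]
has a unique solution on $[0,T[$, which is a $C^1$ function of $(\tau,s,x,\xi)$.
For $0\le s\le t$ define $\varphi(s,x,\xi)=\phi(X(t),V(t))$. This function is
bounded, of class $C^1$, and constant along trajectories. Hence
\begin{equation}\label{back}
\partial_s\varphi+\xi\cdot\nabla_x\varphi+F\cdot\nabla_\xi\varphi=0,\qquad
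\varphi(t)=\phi .
\end{equation}

Let $(X',V')$ be the trajectory that starts from $(x,\xi')$ at time $s$, and let
$N=\lambda|X-X'|+|V-V'|$. Then $N(s)=|\xi-\xi'|$ and, almost everywhere,
\[
\dot N\le\lambda|V-V'|+\lambda^2|X-X'|=\lambda N .
\]
Since $\phi$ is admissible, $|\varphi(s,x,\xi)-\varphi(s,x,\xi')|\le\lambda N(t)$,
and therefore
\begin{equation}\label{grad}
|\nabla_\xi\varphi(s,x,\xi)|\le\lambda e^{\lambda(t-s)} .
\end{equation}

By (\ref{back}), the operator $L$ associated with $f_i$ maps $\varphi$ to the
bounded function $(E_i-F)\cdot\nabla_\xi\varphi$. Lemma \ref{test} thus gives,
for $i=1,2$,
\[
\pair{f_i(t)}{\phi}=\pair{f^0}{\varphi(0)}
+\int_0^t\pair{f_i(s)}{(E_i-F)\cdot\nabla_\xi\varphi}\,ds .
\]
We subtract the two identities. The initial terms cancel, and the claim follows
from (\ref{grad}) and from the bound, at each time $s$,
\[
\int_{\R^3}|E_1-F|\,\rho_1\,dx+\int_{\R^3}|E_2-F|\,\rho_2\,dx
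\le MC\delta+\big(D(s)+MC\delta\big)=D(s)+a .
\]
\hfill$\Box$

\subsection{Final estimate}

By Propositions \ref{field} and \ref{dual}, the function
$w(t)=e^{-\lambda t}(D(t)+a)$ satisfies
\[
w(t)\le2a+\lambda\int_0^tw(s)\,ds .
\]
Gronwall's lemma gives $w(t)\le2ae^{\lambda t}$, that is,
$D(t)+a\le2ae^{2\lambda t}$.

Now let $\phi\in C_c^1(\R^6)$ with $|\nabla\phi|\le1$. It is admissible for every
$\delta$, because $\lambda\ge1$. Inserting the last bound into Proposition
\ref{dual}, we obtain
\[
|\pair{f_1(t)-f_2(t)}{\phi}|\le2ae^{2\lambda t}
=4MC\,\delta\,\exp\Big(2t\sqrt{C\log(1/\delta)}\Big).
\]
The left-hand side does not depend on $\delta$, and the right-hand side tends to
$0$ as $\delta\to0$. Hence $f_1(t)=f_2(t)$ for every $t<T$, and Theorem
\ref{main} is proved. \hfill$\Box$

\end{document}
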